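\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Klain}{Kl}
\DeclareMathOperator{\Grass}{Gr}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary approach to the inverse Klain map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centrally symmetric convex bodies at which even valuations depend continuously, or monotonically, on their Klain functions were characterized by Parapatits and Wannerer by means of Alesker's irreducibility theorem. A short proof is given which uses neither this theorem nor the density of mixed volumes. It rests on a determinantal formula for the value of a valuation on an ellipsoid. The failure of McMullen's decomposition for positive valuations and for Minkowski valuations is recovered as well.
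\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of even valuations rests on Klain's theorem \cite{Klain00} that a valuation of degree $i$ is determined by its values on $i$-dimensional bodies. Fix $0<i<n$. We write $\Val_i$ for the space of complex-valued, continuous, translation-invariant, $i$-homogeneous valuations on the convex bodies of $\RR^n$, and $\Val_i^+$ for the subspace of even ones. By a theorem of Hadwiger, $\phi\in\Val_i^+$ restricts on every $i$-dimensional linear subspace $E$ to a multiple $\Klain_\phi(E)\vol_i$ of the volume. This defines the Klain function $\Klain_\phi$, a continuous function on the Grassmannian $\Grass_i$.

The simplest examples are the projection functions $K\mapsto\vol_i(K|F)$, $F\in\Grass_i$. Their Klain functions are $E\mapsto\cos(E,F)$, where $\cos(E,F)=\cos(F,E)$ is the absolute value of the determinant of the orthogonal projection $E\to F$. A centrally symmetric convex body $K$ belongs to the class $\calG(i)$ if
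\begin{equation}\label{eqrep}
\vol_i(K|F)=\int_{\Grass_i}\cos(E,F)\,d\mu(E),\qquad F\in\Grass_i,
\end{equation}
for some finite signed Borel measure $\mu$. It belongs to $\calK(i)$ if $\mu$ can be chosen positive. Parapatits and Wannerer asked for which $K$ the number $\phi(K)$ depends continuously or monotonically on $\Klain_\phi$, and gave the following answer. Here $\|\cdot\|$ is the supremum norm.

\begin{maintheorem}[{\cite[Theorems 4.1 and 4.7]{PW}}]
Let $0<i<n$ and let $K\subset\RR^n$ be a centrally symmetric convex body.
\begin{itemize}
\item[(i)] There is a $C\geq0$ with $|\phi(K)|\leq C\|\Klain_\phi\|$ for all $\phi\in\Val_i^+$ if and only if $K\in\calG(i)$.
\item[(ii)] We have $\phi(K)\geq0$ for all $\phi\in\Val_i^+$ with $\Klain_\phi\geq0$ if and only if $K\in\calK(i)$.
\end{itemize}
\end{maintheorem}

The `only if' parts follow from the Hahn--Banach theorem. The difficulty is to pass from \eqref{eqrep} to the identity
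\begin{equation}\label{eqmain}
\phi(K)=\int_{\Grass_i}\Klain_\phi\,d\mu,\qquad\phi\in\Val_i^+.
\end{equation}
In \cite{PW} this identity is checked for mixed volumes, using an argument of Schneider, and then extended by density. The density of mixed volumes is McMullen's conjecture, which Alesker \cite{Alesker01} derived from his irreducibility theorem. The proof of that theorem uses Beilinson--Bernstein localization.

Two other routes to the density statement are now available. Hofst\"atter and Knoerr \cite{HK} showed directly that smooth valuations are integrals over the normal cycle, and used this to reprove the irreducibility theorem. Knoerr \cite[Corollary 5.9]{KnoerrArea} then deduced McMullen's conjecture from the normal cycle representation alone. Both routes require a localization procedure for polynomial valuations and a Paley--Wiener--Schwartz theorem for valuations on convex functions \cite{KnoerrPWS}, which in turn involves highest weight vectors and Gr\"obner bases.

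In this article \eqref{eqmain} is proved without any of these tools. We evaluate $\phi$ on ellipsoids, in terms of the distribution attached to it by Goodey and Weil \cite{GW84}. For a positive definite matrix $M$ let $L_M$ be the ellipsoid with support function $(x\cdot Mx)^{1/2}$.

\begin{theorem*}
If $G$ is the Goodey--Weil distribution of $\phi\in\Val_i$, acting on functions of $x_1,\ldots,x_i\in S^{n-1}$, then
$$\phi(L_M)=\frac1{i!}\,G\left(\frac{\det(x_a\cdot Mx_b)_{a,b=1}^i}{(x_1\cdot Mx_1)^{i/2}}\right).$$
\end{theorem*}

The proof, given in Section~\ref{secell}, comes down to Taylor's formula and a cofactor expansion. In Section~\ref{secklain} we take for $L_M$ a thickened unit disc of $E$ and observe that the test function, as a function of $E$, lies in the closed span of the cosines. Hence so does $\Klain_\phi$, and \eqref{eqmain} follows by averaging over rotations. In Section~\ref{secpos} we recover the counterexamples of \cite{PW}: for $0<i<n-1$ both properties in the Main Theorem fail at the cross-polytope, and for $n\geq3$ neither positive valuations nor Minkowski valuations admit a McMullen decomposition.

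That Klain functions lie in the closed span of the cosines is due to Alesker and Bernstein \cite{AB}, whose proof relies on the irreducibility theorem; only the proof given here is new. The connection between Goodey--Weil distributions and minors is central to the work of Knoerr \cite{KnoerrPWS,KnoerrLocal}, where it is obtained through the Fourier--Laplace transform. Testing continuity on rapidly oscillating functions, as we do in Lemma~\ref{lemcubic}, is a familiar device from the theory of null Lagrangians \cite{BCO}.

\section{Notation and Background}\label{secback}

\subsection{Convex bodies}

Our reference is \cite{Schneider}. We write $B^n$ for the unit ball, $S=S^{n-1}$ for the unit sphere, $h_K$ for the support function of $K$, and $V_j$ for the intrinsic volumes. Support functions are identified with their restrictions to $S$. For $E\in\Grass_i$ let $\pi_E$ be the orthogonal projection onto $E$. For a symmetric matrix $M$ let $\det_EM$ be the determinant of $\pi_EM\colon E\to E$.

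A zonoid is a limit of finite sums of segments; ellipsoids are examples. A convex body whose support function is a difference of support functions of zonoids is a generalized zonoid. We use two classical facts, see \cite[Section 3.5]{Schneider}: the functions $u\mapsto|u\cdot v|$, $v\in\RR^n$, span a dense subspace of the even continuous functions on $S$, and generalized zonoids are dense among centrally symmetric convex bodies.

Let $h$ be the support function of $L_M$. Given $x_1,\ldots,x_i\in S$, put $m_{ab}=x_a\cdot Mx_b$. The Hessian of $h$ in $\RR^n$ satisfies $x_a\cdot\nabla^2h(x_1)x_b=(m_{ab}-m_{a1}m_{1b}/m_{11})/h(x_1)$. Schur's determinant formula therefore gives
\begin{equation}\label{eqschur}
\det\big(x_a\cdot\nabla^2h(x_1)x_b\big)_{a,b=2}^i=h(x_1)^{-i-1}\det(x_a\cdot Mx_b)_{a,b=1}^i.
\end{equation}
Empty determinants are equal to $1$. If $x_1,\ldots,x_i$ is an orthonormal basis of $E$, the left-hand side is the curvature function of $L_M|E$ at $x_1$. Hence the mixed volume $V_E$ in $E$ satisfies
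\begin{equation}\label{eqmixed}
V_E(Z|E,L_M|E,\ldots,L_M|E)=\frac{\det_EM}{i}\int_{S\cap E}h_Z(u)\,h(u)^{-i-1}\,du
\end{equation}
for every convex body $Z$.

\subsection{Valuations and distributions}

A valuation is a function $\phi$ on convex bodies with $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex. Apart from the definition of the Klain function, the only result on valuations that we assume is McMullen's polynomiality theorem \cite{McMullen}, see also \cite[Section 6.3]{Schneider}. It says that for $\phi\in\Val_i$ the symmetric, continuous function
$$\Phi(K_1,\ldots,K_i)=\frac1{i!}\sum_{\emptyset\neq A\subset\{1,\ldots,i\}}(-1)^{i-|A|}\,\phi\Big(\sum_{a\in A}K_a\Big)$$
is Minkowski additive and positively homogeneous in each argument, and that $\Phi(K,\ldots,K)=\phi(K)$.

From distribution theory we need the following, see \cite[Theorems 5.2.1 and 2.3.3]{Hormander}. Write $S^i=S\times\cdots\times S$ for the $i$-fold product. Every continuous $i$-linear form on $C^\infty(S)$ is induced by a distribution on $S^i$, and a distribution on a product of open sets is determined by its values on tensor products. A distribution on $S^i$ has some finite order $N$, and it annihilates every function whose derivatives of order at most $N$ vanish on its support.

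The next two lemmas are known. Their proofs are short and we include them. The first is the easy part of Klain's injectivity theorem.

\begin{lemma}[Klain \cite{Klain00}]\label{lemklain}
If $\phi\in\Val_i^+$ and $\Klain_\phi=0$, then $\phi$ vanishes on centrally symmetric convex bodies.
\end{lemma}

\begin{proof}
Since $\phi$ vanishes on bodies of dimension at most $i$, the function $\Phi$ vanishes on $i$-tuples of segments. By additivity and continuity it vanishes on $i$-tuples of zonoids, then of generalized zonoids, and then of centrally symmetric bodies.
\end{proof}

\begin{lemma}[Goodey and Weil \cite{GW84}, Alesker \cite{Alesker00}]\label{lemGW}
For $\phi\in\Val_i$ there is a distribution $G$ on $S^i$, invariant under permutations of the variables $x_1,\ldots,x_i$, such that $\phi(K)=G(h_K\otimes\cdots\otimes h_K)$ whenever $h_K\in C^\infty(S)$. Moreover:
\begin{itemize}
\item[(a)] $G(\ell(x_a)f)=0$ if $\ell$ is linear and $f\in C^\infty(S^i)$ does not depend on $x_a$;
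\item[(b)] $G(g_1\otimes\cdots\otimes g_i)\to0$ if all $g_a$ stay bounded in $C^2(S)$ and $g_1\to0$ uniformly;
\item[(c)] $G$ is supported in the diagonal $\{x_1=\cdots=x_i\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $g$ is real and small in $C^2(S)$, then $1+g$ is the support function of a convex body in $2B^n$. Writing $g=(1+g)-1$, we see that $\Phi$ extends to an $i$-linear form on $C^\infty(S)$. On the compact set of $i$-tuples of convex bodies in $2B^n$, the function $\Phi$ is bounded and uniformly continuous. Boundedness shows that the form is continuous, so that it is induced by a distribution $G$. Uniform continuity gives (b), and translation invariance gives (a).

For (c) let $i\geq2$, let $g_1,\ldots,g_i$ be real and smooth, and suppose that $g_1,g_2\geq0$ have disjoint supports. For small $t_a\geq0$ put $k=1+\sum_{a\geq3}t_ag_a$, and define $K,L$ by $h_K=k+t_1g_1$ and $h_L=k+t_2g_2$. Then $\min(h_K,h_L)=k$ is a support function, necessarily that of $K\cap L$, and $\max(h_K,h_L)=k+t_1g_1+t_2g_2$ is the support function of $\conv(K\cup L)$.

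The set $K\cup L$ is convex. Indeed, if $z\in\conv(K\cup L)$ lay in neither body, then the convex set $\{u\in\RR^n:k(u)<z\cdot u\}$ would be the disjoint union of the non-empty open sets $\{u:h_K(u)<z\cdot u\}$ and $\{u:h_L(u)<z\cdot u\}$.

Comparing the coefficients of $t_1\cdots t_i$ in $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$, we get $G(g_1\otimes\cdots\otimes g_i)=0$. The test functions on an open set are spanned by the non-negative ones, so $G$ vanishes on $\{x_1\neq x_2\}$. Now (c) follows by symmetry.
\end{proof}

\section{Valuations on ellipsoids}\label{secell}

Throughout this section $\phi\in\Val_i$ is fixed and $G$ is as in Lemma~\ref{lemGW}. The functions $f\in C^\infty(S^i)$ with $fG=0$ form an ideal, and we write $\equiv$ for congruence modulo this ideal. We first show that $G$ involves at most two derivatives across each set $\{x_a=x_b\}$.

\begin{lemma}\label{lemcubic}
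If $p$ is a homogeneous polynomial on $\RR^n$ of degree at least $3$, then $p(x_a-x_b)\equiv0$ for all $a\neq b$.
\end{lemma}

\begin{proof}
We may take $a=1$ and $b=2$. Let $\ell$ be a real linear form and put $r=\ell(x_1-x_2)$. The $m$-th powers of linear forms span the homogeneous polynomials of degree $m$, so it suffices to prove $r^3\equiv0$.

Since $r$ vanishes on the support of $G$, we have $r^N\equiv0$ for some $N>4$. For $g=g_1\otimes\cdots\otimes g_i$ it follows that
$$G\big(e^{\sqrt{-1}\,t\ell}g_1\otimes e^{-\sqrt{-1}\,t\ell}g_2\otimes g_3\otimes\cdots\otimes g_i\big)=\sum_{m<N}\frac{(\sqrt{-1}\,t)^m}{m!}\,G(r^mg).$$
As $t\to\infty$, the functions $t^{-2}e^{\pm\sqrt{-1}\,t\ell}g_j$ stay bounded in $C^2(S)$ and tend to $0$ uniformly. By Lemma~\ref{lemGW}(b) the polynomial on the right is $o(t^4)$. Thus $r^4\equiv0$, and hence every homogeneous quartic in $x_1-x_2$ is congruent to $0$.

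For $f\in C^\infty(S^i)$ let $f^*$ be obtained by exchanging $x_1$ and $x_2$. Extending $f$ smoothly to $(\RR^n)^i$, we see that $f-f^*$ is a combination of the coordinates of $x_1-x_2$ with smooth coefficients. Therefore $r^3f\equiv r^3f^*$. Since $G$ is symmetric and $r^*=-r$,
$$G(r^3f)=G(r^3f^*)=-G(r^3f).$$
This proves $r^3\equiv0$.
\end{proof}

\begin{theorem}\label{thmdet}
If the support function $h$ of $K$ is smooth on $S$, then
\begin{equation}\label{eqdet}
\phi(K)=\frac1{i!}\,G\Big(h(x_1)\det\big(x_a\cdot\nabla^2h(x_1)x_b\big)_{a,b=2}^i\Big).
\end{equation}
In particular,
\begin{equation}\label{eqell}
\phi(L_M)=\frac1{i!}\,G\left(\frac{\det(x_a\cdot Mx_b)_{a,b=1}^i}{(x_1\cdot Mx_1)^{i/2}}\right).
\end{equation}
\end{theorem}

\begin{proof}
Put $y_a=x_a-x_1$ and $\langle y,z\rangle=y\cdot\nabla^2h(x_1)z$. For $1\leq k\leq i$ define
$$D_k=\det\big(\langle y_a,y_b\rangle\big)_{a,b=2}^k,\qquad T_k=G\big(h(x_1)\,D_k\,h(x_{k+1})\cdots h(x_i)\big).$$
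Then $T_1=\phi(K)$. By homogeneity $\nabla^2h(x_1)x_1=0$, so $T_i/i!$ is the right-hand side of \eqref{eqdet}. We show that $T_k=kT_{k-1}$ for $2\leq k\leq i$.

Write $z=y_k$. Modify $h$ near the origin so that it is smooth on $\RR^n$. Taylor's formula with integral remainder, Euler's relation $h(x_1)=\nabla h(x_1)\cdot x_1$, and Lemma~\ref{lemcubic} give
$$h(x_k)\equiv\nabla h(x_1)\cdot x_k+\tfrac12\langle z,z\rangle.$$
When this is inserted into $T_{k-1}$, the first term contributes nothing by Lemma~\ref{lemGW}(a). It therefore remains to prove
\begin{equation}\label{eqstep}
D_k\equiv\tfrac k2\,D_{k-1}\langle z,z\rangle.
\end{equation}
For $k=2$ this is trivial. For $k>2$ let $c_{ab}$ be the cofactors of the matrix defining $D_{k-1}$. Expansion along the last row and column yields
\begin{equation}\label{eqcofactor}
D_k=D_{k-1}\langle z,z\rangle-\sum_{a=2}^{k-1}R_a,\qquad R_a=\sum_{b=2}^{k-1}c_{ab}\langle y_a,z\rangle\langle y_b,z\rangle.
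\end{equation}
Fix $a$ and regard $p(y_a)=D_{k-1}\langle y_a,z\rangle$ as a homogeneous cubic in $y_a$. Its coefficients are linear in $z$. Denoting by $\partial_z$ the derivative with respect to $y_a$ in the direction $z$, we have
$$p(y_a-z)=p(y_a)-\partial_zp(y_a)+(\text{terms of degree $3$ or $4$ in $z$}).$$
Each of $y_a-z$, $y_a$, and $z$ is a difference of two of the variables $x_1,x_a,x_k$. By Lemma~\ref{lemcubic}, all terms other than $\partial_zp(y_a)$ are congruent to $0$. Hence
$$0\equiv\partial_zp(y_a)=D_{k-1}\langle z,z\rangle+2R_a.$$
Substituting this for the $k-2$ terms $R_a$ in \eqref{eqcofactor}, we obtain \eqref{eqstep}. This proves \eqref{eqdet}, and \eqref{eqell} follows from \eqref{eqschur}.
\end{proof}

\section{Klain functions and cosines}\label{secklain}

Let $U_0\subset C(\Grass_i)$ be the linear span of the functions $\cos(\,\cdot\,,F)$, $F\in\Grass_i$, and let $U$ be its closure in the supremum norm.

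\begin{lemma}\label{lemcos}
If $M$ is positive definite, $x\in S$, and $q\in C[0,1]$, then the function $E\mapsto q(|\pi_Ex|^2)\det_EM$ belongs to $U$.
\end{lemma}

\begin{proof}
Any $i$ segments $Z_1,\ldots,Z_i$ are parallel to some $F\in\Grass_i$, and then
$$V_E(Z_1|E,\ldots,Z_i|E)=\frac1{i!}\vol_i(Z_1+\cdots+Z_i)\cos(E,F).$$
By multilinearity and approximation, the left-hand side is an element of $U$ for arbitrary zonoids $Z_a$. Let $h$ be the support function of $L_M$. By \eqref{eqmixed}, the function
$$E\mapsto{\det}_EM\int_{S\cap E}g(u)\,h(u)^{-i-1}\,du$$
belongs to $U$ for $g(u)=|u\cdot v|$, and hence for every even continuous $g$. For $g(u)=h(u)^{i+1}(x\cdot u)^{2m}$ the integral equals $c|\pi_Ex|^{2m}$, where $c>0$ depends only on $i$ and $m\geq0$. This proves the lemma for polynomials $q$, and the Weierstrass approximation theorem gives the general case.
\end{proof}

\begin{theorem}\label{thmspan}
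For every $\phi\in\Val_i^+$ we have $\Klain_\phi\in U$.
\end{theorem}

\begin{proof}
By the Hahn--Banach and Riesz theorems, it suffices to show that every complex measure $\nu$ on $\Grass_i$ which annihilates $U$ also annihilates $\Klain_\phi$. Fix $\varepsilon>0$, and let $f_E\in C^\infty(S^i)$ be the test function in \eqref{eqell} for $M=\pi_E+\varepsilon I$.

We claim that $E\mapsto f_E(x_1,\ldots,x_i)$ lies in $U$ for all $x_1,\ldots,x_i\in S$. If the $x_a$ are linearly dependent, this function is zero. Otherwise let $F$ be their span, and let $A$ be the $i\times i$ matrix of $\pi_E\colon F\to E$ in orthonormal bases. Then
$${\det}_F(\pi_E+\varepsilon I)=\det(A^TA+\varepsilon I)=\det(AA^T+\varepsilon I)={\det}_E(\pi_F+\varepsilon I).$$
Consequently,
$$f_E(x_1,\ldots,x_i)=\det(x_a\cdot x_b)_{a,b=1}^i\;\frac{\det_E(\pi_F+\varepsilon I)}{(|\pi_Ex_1|^2+\varepsilon)^{i/2}},$$
and the claim follows from Lemma~\ref{lemcos}.

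Since $E\mapsto f_E$ is a continuous map into $C^\infty(S^i)$, we may interchange $G$ and the integral to obtain
$$\int_{\Grass_i}\phi(L_{\pi_E+\varepsilon I})\,d\nu(E)=\frac1{i!}\,G\Big(\int_{\Grass_i}f_E\,d\nu(E)\Big)=0.$$
The ellipsoid $L_{\pi_E+\varepsilon I}$ is within Hausdorff distance $\sqrt\varepsilon$ of $B^n\cap E$. Letting $\varepsilon\to0$, we get $\int\Klain_\phi\,d\nu=0$.
\end{proof}

\begin{theorem}\label{thmidentity}
If a centrally symmetric convex body $K$ and a finite signed measure $\mu$ satisfy \eqref{eqrep}, then they satisfy \eqref{eqmain}.
\end{theorem}

\begin{proof}
Let $\eta$ be a polynomial in the matrix entries of $\rho\in SO(n)$, and consider the bounded operator
$$Tf(E)=\int_{SO(n)}\eta(\rho)f(\rho E)\,d\rho$$
on $C(\Grass_i)$. It has finite rank: for fixed $E_0$, the function $Tf(\sigma E_0)=\int\eta(\rho\sigma^T)f(\rho E_0)\,d\rho$ is a polynomial in $\sigma\in SO(n)$ of degree at most $\deg\eta$. Thus $T(U_0)$ is closed, and so $T(U)=T(U_0)$.

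Given $\phi\in\Val_i^+$, Theorem~\ref{thmspan} therefore provides a finite linear combination $\psi$ of projection functions with $T\Klain_\phi=T\Klain_\psi$. These are the Klain functions of the valuations $\int\eta(\rho)\phi(\rho\,\cdot\,)\,d\rho$ and $\int\eta(\rho)\psi(\rho\,\cdot\,)\,d\rho$, which agree at $K$ by Lemma~\ref{lemklain}. Moreover, \eqref{eqrep} gives $\psi(\rho K)=\int\Klain_\psi(\rho E)\,d\mu(E)$. Hence
$$\int\eta(\rho)\phi(\rho K)\,d\rho=\int\eta(\rho)\psi(\rho K)\,d\rho=\int T\Klain_\psi\,d\mu=\int T\Klain_\phi\,d\mu.$$
In other words, the continuous function $\rho\mapsto\phi(\rho K)-\int\Klain_\phi(\rho E)\,d\mu(E)$ is orthogonal to every polynomial $\eta$. By the Stone--Weierstrass theorem it vanishes, and for $\rho=I$ this is \eqref{eqmain}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Both `if' parts are immediate from \eqref{eqmain}. For the converses we argue by duality, as in \cite{PW}.

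Suppose that $|\phi(K)|\leq C\|\Klain_\phi\|$ for all $\phi\in\Val_i^+$. Then $\Klain_\phi\mapsto\phi(K)$ is a well-defined bounded functional on a subspace of $C(\Grass_i)$, so it is given by a complex measure. Applying it to projection functions and taking real parts, we obtain \eqref{eqrep}. Thus $K\in\calG(i)$.

Suppose that $\phi(K)\geq0$ for all real-valued $\phi\in\Val_i^+$ with $\Klain_\phi\geq0$. Since $\Klain_{V_i}=1$, we may apply this to $\|\Klain_\phi\|V_i\pm\phi$ and find $|\phi(K)|\leq V_i(K)\|\Klain_\phi\|$ for all real-valued $\phi$. A norm-preserving extension gives a signed measure $\mu$ of total variation at most $V_i(K)$ such that $\phi(K)=\int\Klain_\phi\,d\mu$ for these $\phi$. Taking $\phi=V_i$ shows that $\mu(\Grass_i)=V_i(K)$, so $\mu$ is positive. Taking projection functions shows that $K\in\calK(i)$.
\end{proof}

\begin{remark}
Central symmetry entered only through Lemma~\ref{lemklain}. If that lemma is replaced by the full injectivity theorem of \cite{Klain00}, then the two averaged valuations in the proof of Theorem~\ref{thmidentity} agree on all convex bodies. So \eqref{eqrep} implies \eqref{eqmain} for every convex body $K$. Letting $\eta$ run through an approximate identity, one also recovers the result of Alesker that projection functions span a dense subspace of $\Val_i^+$, and with it the even case of McMullen's conjecture.
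\end{remark}

\section{The cross-polytope and positive valuations}\label{secpos}

We now deduce the counterexamples of \cite{PW}. The first proof specializes an argument from \cite{GW91} and \cite[Theorem 3.4]{PW} to a single polytope.

\begin{theorem}\label{thmcross}
For $0<i<n-1$ the cross-polytope $P=\conv\{\pm e_1,\ldots,\pm e_n\}$ does not belong to $\calG(i)$. Hence it has neither of the two properties in the Main Theorem.
\end{theorem}

\begin{proof}
Let $\sigma_E$ be spherical Lebesgue measure on $S\cap E^\perp$. We normalize the $i$-th area measure $S_i$ so that, for a polytope, each $i$-face $F$ parallel to $E$ contributes $\vol_i(F)$ times the restriction of $\sigma_E$ to the normal cone of $F$; see \cite[Section 4.2]{Schneider}. For even $g\in C(S)$, the valuation $K\mapsto\int g\,dS_i(K,\cdot)$ lies in $\Val_i^+$ and has the Klain function $E\mapsto\int g\,d\sigma_E$. If $P$ satisfied \eqref{eqrep}, Theorem~\ref{thmidentity} would give the equality of even measures
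$$S_i(P,\cdot)=\int_{\Grass_i}\sigma_E\,d\mu(E).$$
Let $E_0$ be parallel to the face $\conv\{e_1,\ldots,e_{i+1}\}$. Since $\sigma_E(S\cap E_0^\perp)=0$ for $E\neq E_0$, the restriction of $S_i(P,\cdot)$ to $S\cap E_0^\perp$ would be a multiple of $\sigma_{E_0}$. The multiple is non-zero because of the chosen face. However, $e_n\in E_0^\perp$, and $S_i(P,\cdot)$ vanishes near $e_n$, which is an interior point of the normal cone of a vertex. This is a contradiction.
\end{proof}

The next valuation has the same form as the one in \cite[Section 5]{PW}. A compactness argument replaces the estimates for successive radii used there.

\begin{theorem}\label{thmpos}
For $n\geq3$ there is a non-negative, even, continuous, translation-invariant valuation $\psi$ whose component of degree $1$ is negative at $P$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmcross} we have $P\notin\calK(1)$. The proof of the Main Theorem then gives a real-valued $\phi\in\Val_1^+$ with $\Klain_\phi\geq0$ and $\phi(P)<0$. Adding a small positive multiple of $V_1$, we arrange that $\Klain_\phi>0$.

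The convex bodies of diameter $1$ which contain the origin and satisfy $\phi\leq0$ form a compact set containing no segment. So there are $c,\delta>0$ with $\phi\geq-c$ and $V_2\geq\delta$ on this set. If $K$ has diameter $d$ and $\phi(K)<0$, then $d>0$ and
$$\phi(K)+V_2(K)\geq-cd+\delta d^2\geq-\frac{c^2}{4\delta}.$$
Hence $\psi=c^2/(4\delta)+\phi+V_2$ is non-negative on all convex bodies.
\end{proof}

\begin{corollary}
For $n\geq3$ the even, continuous, translation-invariant Minkowski valuation $K\mapsto\psi(K)B^n$ is not a sum of homogeneous Minkowski valuations.
\end{corollary}

\begin{proof}
Otherwise, evaluating at $tP$ and comparing the coefficients of $t$ in the support functions, we would find that $u\mapsto\phi(P)|u|$ is a support function. This is impossible, since $\phi(P)<0$.
\end{proof}

\end{document}
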